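# A short proof of Towsner's separations in the presence of weak König's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Towsner proved that, over Turing ideals satisfying weak König's lemma, CAC does not imply STS(2), ProdWQO does not imply SCAC, and transitive Ramsey's theorem does not imply SProdWQO. We give a short, self-contained proof of all three results. One forcing argument, which makes no use of orders, reduces each separation to a finite Ramsey statement. Each of these has a short inductive proof.

## 1. Introduction

We write colorings of pairs as $c(x,y)$ with $x<y$. A color $i$ is *transitive* if $c(x,y)=c(y,z)=i$ implies $c(x,z)=i$. A coloring of $[\mathbb N]^2$ is *stable* if $\lim_y c(x,y)$ exists for every $x$. A Turing ideal *satisfies* a principle if every instance in the ideal has a solution in the ideal. We consider the following principles.

- **WKL:** every infinite binary tree has a path.
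- **CAC:** every infinite partial order has an infinite chain or antichain.
- **ProdWQO:** every coloring $[\mathbb N]^2\to\{0,1,2\}$ in which 1 and 2 are transitive omits 1 or omits 2 on some infinite set.
- **trRT$^2_k$:** every $k$-coloring of $[\mathbb N]^2$ in which all colors are transitive has an infinite homogeneous set. For $k=2$ this is equivalent to the ascending/descending sequence principle ADS [2].
- **TS(2):** every coloring $[\mathbb N]^2\to\mathbb N$ omits some color on some infinite set.

The prefix S restricts a principle to stable instances.

**Theorem 1 (Towsner [7]).** *For each row of the table there are a computable stable coloring $c:[\mathbb N]^2\to I$, in which the colors in $J$ are transitive, and a Turing ideal satisfying* WKL *and* P, *such that $c$ takes every color in $I$ on every infinite set in the ideal.*

| Case | $I$ | $J$ | P | Hence the ideal fails |
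|---|---|---|---|---|
| A | $\mathbb N$ | $\emptyset$ | CAC | STS(2) |
| B | $\{0,1\}$ | $\{1\}$ | ProdWQO | SCAC |
| C | $\{0,1,2\}$ | $\{1,2\}$ | trRT$^2_k$ for all $k$ | SProdWQO and SCAC |

**Previous work.** Hirschfeldt and Shore [2] separated CAC from Ramsey's theorem for pairs. Lerman, Solomon and Towsner [3] separated ADS from SCAC. Patey [4] simplified both arguments and extended the second to more colors. None of these proofs accommodates WKL; for that, Patey [4, §7] refers to the "involved technique" of [7]. I know of no other proof of Theorem 1.

Most of [7] consists of separate forcing arguments for ADS, CAC, trRT$^2_k$ and ProdWQO. Each builds a tree that schedules when competing partial solutions are extended, suspended or discarded. This requires split pairs, supported and trial antichains, nested processes, and inner and outer constructions.

**What is new.** We replace all these forcing arguments by one transfer theorem, Theorem 5, which applies to arbitrary finite colorings. Its proof needs no schedule. It extends all eligible partial solutions at every step, and only afterwards uses a finite Ramsey property to find one that survived. What remains for each principle is a lemma about finite colored graphs (Lemmas 6–8). Beyond basic computability theory and compactness, no earlier result is used.

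**Borrowed ideas.** The invariant in Section 2 is a pared-down form of Towsner's linear requirements, and Lemmas 2–4, which we prove in full, follow his ideas. Section 3 uses a partition argument in the style of Seetapun [6], and its blocks form a finite grouping in the sense of Patey and Yokoyama [5]. Section 4 adapts the substitution method from Deuber's proof of the induced Ramsey theorem [1], Zykov's construction [8], and the familiar labeling proof of the Erdős–Szekeres theorem. The fans in Lemma 8 are finite relatives of Towsner's split tuples.

## 2. The invariant

Fix a row of the table. A *pattern* is a nonempty finite linearly ordered set $d$ with a coloring $[d]^2\to I$, also written $d$, in which the colors in $J$ are transitive. We identify its vertices with $0,\dots,|d|-1$ when convenient.

A *copy* of $d$ in a pattern $D$ is a subset isomorphic to $d$, respecting order and colors. An *initial copy* of $d$ is a copy of an initial segment of $d$. The *sum* $D+E$ places $E$ after $D$, with color 0 between them. It is a pattern because $0\notin J$.

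Let $c:[\mathbb N]^2\to I$ be stable. A *$d$-sequence* is a sequence $\sigma=(F_0,\dots,F_{n-1})$ of finite subsets of $\mathbb N$ with $n<|d|$. It is *correct* if
$$\lim_y c(x,y)=d(i,n)\qquad\text{for all } i<n \text{ and } x\in F_i .$$
We write $\sigma F$ for $\sigma$ followed by $F$. Appending a term may change the colors required of earlier terms. We write $F\ge t$ if every element of $F$ is at least $t$.

**Definition.** A *$d$-trap* is a set $W$ of $d$-sequences, containing the empty sequence, such that for every correct $\sigma\in W$ and every $t$ there is $F\ge t$ with $\sigma F\in W$. An oracle $X$ is *good* if no trap, for any pattern, is c.e. in $X$.

Anything computable from a good oracle is good.

**Lemma 2.** *If $H$ is infinite and good, then $c$ takes every color in $I$ on $H$.*

*Proof.* Let $d$ consist of two vertices joined in color $i$. The empty sequence and the sequences $(\{x\})$ for $x\in H$ form an $H$-c.e. set, which is therefore not a $d$-trap. The empty sequence has the required extensions, so some $(\{x\})$ is correct. Then $c(x,y)=i$ for all large $y\in H$. ∎

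**Lemma 3.** *There is a computable stable $c:[\mathbb N]^2\to I$, in which the colors in $J$ are transitive, for which $\emptyset$ is good.*

*Proof.* Effectively list the pairs $(d,W)$, where $d$ is a pattern and $W$ is a c.e. set of $d$-sequences. Each pair has a strategy. The strategy holds a $d$-sequence $\sigma=(F_0,\dots,F_{n-1})$ and markers $m_0<\dots<m_n$ with $F_i\subseteq[m_i,m_{i+1})$. It *paints* $[m_i,m_{i+1})$ with color $d(i,n)$. To *start* it at stage $s$ is to set $n=0$ and $m_0=s$.

At stage $s$, start strategy $s$. Then find the least strategy $a<s$, if any, for which some $\sigma F$ with $F\subseteq[m_n,s)$ has entered its set $W$ within $s$ steps. This strategy *acts*: it appends $F$ and the marker $m_{n+1}=s$, and it restarts strategies $a+1,\dots,s$. Finally, for $x<s$, let $c(x,s)$ be the current paint of $x$, or 0 if $x$ is unpainted. The markers of a strategy never exceed those of a later strategy, so the paint is well defined.

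A strategy acts fewer than $|d|$ times between restarts. By induction, each strategy is eventually constant. Only strategies $a\le x$ can paint $x$, so $c$ is stable. The final sequence of each strategy is correct. If its $W$ were a trap, this sequence would lie in $W$ and have an extension with $F\ge m_n$, so the strategy would act again. Thus $\emptyset$ is good.

For transitivity, suppose $c(x,y)=c(y,z)=j\in J$. Since $j\ne0$, some strategy $a$ paints $y$ at stage $z$. Say $y\in[m_i,m_{i+1})$ and $d(i,n)=j$. At the end of stage $y$, its markers were exactly $m_0,\dots,m_i$. There are three cases.

- If $x\ge m_i$, then $c(x,z)=c(y,z)=j$.
- If $x\in[m_h,m_{h+1})$ with $h<i$, then $d(h,i)=c(x,y)=j$. Hence $c(x,z)=d(h,n)=j$.
- If $x<m_0$, the paint of $x$ is the same at stages $y$ and $z$, because no strategy before $a$ acts at a stage in $(m_0,z]$. Hence $c(x,z)=j$. ∎

Fix this $c$ from now on.

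A *requirement over $X$* is a pair $(d,T)$, where $d$ is a pattern and $T$ assigns a set $T(\rho)$ of $d$-sequences to each string $\rho\in\mathbb N^{<\mathbb N}$, such that:

- the relation $\sigma\in T(\rho)$ is $X$-computable;
- $T(\rho)\subseteq T(\rho')$ whenever $\rho'$ extends $\rho$;
- $T(\rho)$ contains the empty sequence and is closed under *enlargement*, that is, under replacing terms by finite supersets.

There are countably many requirements over $X$. For $G\in\mathbb N^{\mathbb N}$, put $T(G)=\bigcup_n T(G{\restriction}n)$. We will use the following observation.

> **(∗)** If $T(G)$ is not a $d$-trap for any requirement $(d,T)$ over $X$, then $X\oplus G$ is good.

Indeed, suppose a machine enumerates a $d$-trap $W$ from $X\oplus G$. Let $T(\rho)$ consist of the empty sequence and all enlargements of the $d$-sequences it enumerates from $X\oplus\rho$ in $|\rho|$ steps. Then $T(G)$ is the set of enlargements of members of $W$. This is a trap, because a sequence with a correct enlargement is itself correct.

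**Lemma 4.** *If $X$ is good, every nonempty $\Pi^0_1(X)$ class $\mathcal P\subseteq2^{\mathbb N}$ has a member $G$ with $X\oplus G$ good.*

*Proof.* Let $(d,T)$ be a requirement over $X$. By compactness, $W=\bigcap_{G\in\mathcal P}T(G)$ is $X$-c.e., so it is not a trap. Take a correct $\sigma\in W$ and a $t$ such that $\sigma F\notin W$ for all $F\ge t$. The classes
$$\{G\in\mathcal P:\ \sigma\,[t,u)\notin T(G)\}\qquad(u\in\mathbb N)$$
are nonempty, decreasing and uniformly $\Pi^0_1(X)$. Their intersection is a nonempty $\Pi^0_1(X)$ class on which $T(G)$ is never a $d$-trap. Shrink $\mathcal P$ in this way for each requirement in turn, take $G$ in the intersection, and apply (∗). ∎

## 3. The transfer theorem

Let $e$ be a $k$-coloring of $[\mathbb N]^2$, and let $\mathcal C$ be a nonempty family of sets of its colors. For $C\in\mathcal C$, a *$C$-set* is a set all of whose pairs have $e$-color in $C$.

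**Theorem 5.** *Let $X$ be good and $e\le_T X$. Suppose that:*

> **(R)** *For every pattern $d$ there is a pattern $D$ such that, for all numbers $x_0<\dots<x_{|D|-1}$, there are a copy $S$ of $d$ in $D$ and a $C\in\mathcal C$ for which $\{x_i:i\in S\}$ is a $C$-set.*

*Then for some $C\in\mathcal C$ there is an infinite $C$-set $G$ with $X\oplus G$ good.*

*Proof.* Suppose not. By iterating Lemma 4, take a Turing ideal $\mathcal M$ of good sets that contains $X$ and satisfies WKL. We will find a trap that is c.e. in a member of $\mathcal M$. All requirements are over $X$, and a set used as an argument of $T$ stands for its increasing enumeration.

### Step 1. Mathias forcing gets stuck for every $C$

A *$C$-condition* is a pair $(p,Z)$, where $p$ is finite, $Z\in\mathcal M$ is infinite and lies above $p$, and $p\cup\{z\}$ is a $C$-set for every $z\in Z$. A condition $(p',Z')$ *extends* $(p,Z)$ if $p\subseteq p'\subseteq p\cup Z$ and $Z'\subseteq Z$.

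The condition $(p,Z)$ *meets* a requirement $(d,T)$ if there are a correct $\sigma\in T(p)$ and a $t$ such that
$$\sigma F\notin T(p\cup q)\quad\text{for all } F\ge t \text{ and all finite $C$-sets } q\subseteq Z .$$
Every extension of the condition then meets the requirement too.

We claim that there are an infinite $Y\in\mathcal M$ and requirements $(d_C,T_C)$, for $C\in\mathcal C$, such that:

> **(†)** No $C$-condition $(p,Z)$ with $p\cup Z\subseteq Y$ meets $(d_C,T_C)$.

This property survives shrinking $Y$, so we may treat one $C$ at a time, working inside a given infinite $Y_0\in\mathcal M$.

Suppose that every $C$-condition extending $(\emptyset,Y_0)$ can be extended to meet any given requirement. Take a sequence of successive extensions meeting all requirements, and let $G$ be the union of their first coordinates. Then $G$ is a $C$-set.

The set $G$ is infinite. Otherwise, consider a requirement with $|d|=2$ in which $T(\rho)$ contains only the empty sequence for $|\rho|\le|G|$, and contains all $d$-sequences for $|\rho|>|G|$. Some condition $(G,Z)$ would meet it, but $q=\{\min Z\}$ shows that none does. Now (∗) shows that $X\oplus G$ is good, contrary to our assumption.

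So some condition $(p_0,Y)$ with $Y\subseteq Y_0$ has no extension meeting some requirement $(d,T)$. Put $d_C=d$ and $T_C(\rho)=T(p_0{}^\frown\rho)$. If a $C$-condition $(p,Z)$ inside $Y$ met $(d_C,T_C)$, then $(p_0\cup p,Z)$ would meet $(d,T)$. This proves the claim.

### Step 2. Definition of the trap

Apply (R) to the sum of the patterns $d_C$ to obtain $D$. Put $N=|D|$ and $K=k^N$.

Let $\sigma=(F_0,\dots,F_{n-1})$ be a $D$-sequence and let $s\in\mathbb N$. For $S\subseteq\{0,\dots,n-1\}$, write $\sigma_S=(F_i)_{i\in S}$. A *task* for $(\sigma,s)$ is a triple $(C,S,p)$ such that:

- $C\in\mathcal C$, and $S\cup\{n\}$ is an initial copy of $d_C$ in $D$;
- $p\subseteq Y\cap[0,s)$ is a $C$-set, and $\sigma_S\in T_C(p)$.

There are finitely many tasks. A nonempty finite set $Q\subseteq Y\cap[s,\infty)$ *serves* $(\sigma,s,F)$ if:

- **(a)** for each $x<s$, the color $e(x,y)$ is the same for all $y\in Q$;
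- **(b)** for each task $(C,S,p)$ such that all $e$-colors between $p$ and $Q$ lie in $C$, there is a $C$-set $q\subseteq Q$ with $\sigma_SF\in T_C(p\cup q)$.

This relation is decidable from $X\oplus Y$, and it survives enlarging $F$.

Define *reachable* pairs inductively. The pair (empty sequence, 0) is reachable. If $(\sigma,s)$ is reachable, $|\sigma|<N$, and every $K$-coloring of the points of $[s,u)$ has a monochromatic set serving $(\sigma,s,F)$, then $(\sigma F,u)$ is reachable.

Let $W$ be the set of first coordinates of reachable pairs. It is c.e. in the good set $X\oplus Y$. Steps 3 and 4 show that $W$ is a $D$-trap, which is the desired contradiction.

### Step 3. Correct sequences in $W$ have extensions

Let $(\sigma,s)$ be reachable, with $\sigma$ a correct $D$-sequence, and fix $t$. For each task $(C,S,p)$, the sequence $\sigma_S$ is a correct $d_C$-sequence, because $S\cup\{|\sigma|\}$ is an initial copy of $d_C$.

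*Every infinite $Z\subseteq Y$ in $\mathcal M$ contains a set serving $(\sigma,s,F)$ for some $F\ge t$.* To see this, shrink $Z$ within $\mathcal M$ so that $Z\ge s$ and $e(x,\cdot)$ is constant on $Z$ for each $x<s$. Consider a task $(C,S,p)$ such that the colors between $p$ and $Z$ lie in $C$. Then $(p,Z)$ is a $C$-condition. By (†), there are a finite $C$-set $q\subseteq Z$ and an $F'\ge t$ with $\sigma_SF'\in T_C(p\cup q)$. Let $F$ be the union of these finitely many sets $F'$. Any nonempty finite $Q\subseteq Z$ containing all the sets $q$ serves $(\sigma,s,F)$.

Now consider, for all $u\ge s$, the $K$-colorings of $[s,u)$ that have no monochromatic set serving $(\sigma,s,[t,u))$. They form an $X\oplus Y$-computable tree with branching at most $K$. If the tree were infinite, it would have a path in $\mathcal M$. Some color class of this path would meet $Y$ in an infinite set, contradicting the previous paragraph. So the tree is finite, and $(\sigma\,[t,u),u)$ is reachable for large $u$.

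### Step 4. No sequence in $W$ has length $N$

Suppose $\sigma=(F_0,\dots,F_{N-1})$ is reached through the pairs $(\sigma{\restriction}n,s_n)$ for $n\le N$. We choose sets $Q_n\subseteq[s_n,s_{n+1})$ and points $x_n\in Q_n$ backwards, from $n=N-1$ to $n=0$. Color each $x\in[s_n,s_{n+1})$ by the tuple $(e(x,x_i))_{n<i<N}$. This uses at most $K$ colors, so there is a monochromatic $Q_n$ serving $(\sigma{\restriction}n,s_n,F_n)$. Pick any $x_n\in Q_n$.

For $h<i$, property (a) of $Q_i$ and the choice of $Q_h$ give
$$e(x,y)=e(x,x_i)=e(x_h,x_i)\qquad(x\in Q_h,\ y\in Q_i).\tag{1}$$

By the choice of $D$, there are a $C\in\mathcal C$ and a copy $S$ of $d_C$ in $D$ such that $\{x_i:i\in S\}$ is a $C$-set. Let $S_r$ consist of the first $r$ elements of $S$. By induction on $r\le|S|$, we find $C$-sets
$$p_r\subseteq\bigcup_{i\in S_r}Q_i\qquad\text{with}\qquad\sigma_{S_r}\in T_C(p_r).$$
Take $p_0=\emptyset$. Given $p_r$ with $r<|S|$, let $n$ be the next element of $S$. Then $(C,S_r,p_r)$ is a task for $(\sigma{\restriction}n,s_n)$. By (1), all colors between $p_r$ and $Q_n$ lie in $C$. So (b) gives a $C$-set $q\subseteq Q_n$, and $p_{r+1}=p_r\cup q$ is as required.

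At the end, $T_C(p_{|S|})$ contains the sequence $\sigma_S$, of length $|d_C|$. This is impossible, since all $d_C$-sequences are shorter. ∎

## 4. Three finite lemmas

In this section, $e$ is a second coloring of the pairs of a pattern. "Copy" always refers to the pattern's own coloring, while "homogeneous" and "omits" refer to $e$.

We use two more operations on patterns. Both preserve transitivity of the colors in $J$.

- $D[E]$ replaces each vertex of $D$ by a consecutive copy of $E$, called a *fiber*. Pairs in different fibers inherit their color from $D$. Choosing one vertex from each fiber gives a copy of $D$.
- A *type* over $D$ is a way to color the pairs between $D$ and one new last vertex so that the result is a pattern. When $I$ is finite, $D^*$ is $D$ followed by one new vertex of each type, with color 0 between new vertices.

Let $d^-$ be $d$ without its last vertex. A vertex $w$ *continues* an initial copy $P$ of $d$ if $w$ lies after $P$ and $P\cup\{w\}$ is again an initial copy of $d$.

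**Lemma 6 (Case A).** *For every pattern $d$ there is a pattern on which every 2-coloring $e$ with color 1 transitive has a homogeneous copy of $d$.*

*Proof.* Restrict $I$ to 0 and the colors of $d$. A *near-copy* is defined like a copy, except that its consecutive pairs may have any color. If $|E|=2$, taking every second vertex of a near-copy of $d[E]$ gives a copy of $d$. So it suffices to find, for all $d_0,d_1$, a pattern on which every such $e$ has a 0-homogeneous copy of $d_0$ or a 1-homogeneous near-copy of $d_1$.

We use induction on $|d_0|+|d_1|$. The claim is trivial if either pattern has one vertex. Otherwise let $D$ be the sum of patterns that work for $(d_0^-,d_1)$ and for $(d_0,d_1^-)$. Suppose $e$ is a counterexample on $(D[D])^*$.

Each fiber $a$ contains a 1-homogeneous near-copy $P_a$ of $d_1^-$. Let $v_a$ be its last vertex. The vertices $v_a$ form a copy of $D$, so they include a 0-homogeneous copy $Q$ of $d_0^-$.

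Since $J=\emptyset$, every assignment of colors is a type. So some new vertex $w$ continues $Q$ and has, on each $P_a\setminus\{v_a\}$, the colors that make $P_a\cup\{w\}$ a near-copy of $d_1$. As $Q\cup\{w\}$ is not 0-homogeneous, $e(v_a,w)=1$ for some $a$. By transitivity $P_a\cup\{w\}$ is 1-homogeneous, a contradiction. ∎

**Lemma 7 (Case B).** *For every pattern $d$ there is a pattern on which every coloring $e$ into $\{0,1,2\}$, with 1 and 2 transitive, omits 1 or omits 2 on some copy of $d$.*

*Proof.* Here a pattern is a partial order, given by its color 1, and a type is a downward closed set. Call two subsets *unrelated* if they are disjoint and all pattern colors between them are 0. Types over pairwise unrelated subsets extend to a single type over the whole pattern: take the downward closure of their union.

We find, by induction on $|d_1|+|d_2|$, a pattern on which every such $e$ omits $i$ on a copy of $d_i$ for some $i\in\{1,2\}$. This is trivial if either pattern has one vertex. Otherwise let $D$ be the sum of patterns that work for $(d_1^-,d_2)$ and for $(d_1,d_2^-)$. Put $B=D[D]$. Form $E$ from $B^*$ by replacing the new vertex of each type $\tau$ by a copy $D_\tau$ of $D$. Suppose $e$ is a counterexample on $E^*$.

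Every copy of $D$ then contains unrelated sets $P_1,P_2$, where $P_i$ is a copy of $d_i^-$ omitting $i$. Moreover,
$$\text{if $y$ continues $P_i$ to a copy of $d_i$, then } e(x,y)=i \text{ for some } x\in P_i.\tag{2}$$
The sets $D_\tau$ are pairwise unrelated. So a single new vertex $w$ of $E^*$ continues both chosen sets in every $D_\tau$. By (2), for $i=1,2$ the set $A_i=\{x\in E:e(x,w)=i\}$ meets every $D_\tau$.

The set $A_i$ also meets every copy of $D$ in $B$. Indeed, take $P_i$ in that copy, a type $\tau$ over $B$ that continues $P_i$, and $y\in A_i\cap D_\tau$. By (2), some $x\in P_i$ has $e(x,y)=i$. Then $x\in A_i$ by transitivity.

In particular, $A_1$ meets every fiber of $B$. So $A_1\cap B$ contains a copy of $D$, and this copy meets $A_2$. But $A_1$ and $A_2$ are disjoint. ∎

**Lemma 8 (Case C).** *For every pattern $d$ and every $k$ there is a pattern on which every $k$-coloring $e$ with all colors transitive has a homogeneous copy of $d$.*

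*Proof.* For $i=1,2$, write $x\le_i y$ if $x=y$, or if $x<y$ and the pair has pattern color $i$. A type is a pair of disjoint sets $(A_1,A_2)$ with $A_i$ downward closed under $\le_i$.

The *shadow* of a set $P$ consists of the vertices that are $\le_1$ or $\le_2$ some member of $P$. A *piece* is an initial copy $P$ of $d$, possibly empty, with the following property:
$$\text{if } a,b\in P \text{ and some vertex $x$ has } x\le_1a \text{ and } x\le_2b, \text{ then some such $x$ lies in } P.\tag{3}$$

**Claim.** *If $P_1,\dots,P_r$ are pieces in a pattern $E$, each shorter than $d$, with pairwise disjoint shadows, then some new vertex $w$ of $E^*$ makes every $P_l\cup\{w\}$ a piece.*

Let $(A_{l,1},A_{l,2})$ be the type over $P_l$ that continues it, and let $A_i$ be the $\le_i$-downward closure of $\bigcup_lA_{l,i}$. Since the shadows are disjoint, $A_i\cap P_l=A_{l,i}$. For the same reason, any $x\in A_1\cap A_2$ satisfies $x\le_1a\in A_{l,1}$ and $x\le_2b\in A_{l,2}$ for a single $l$. Then (3) gives an element of $A_{l,1}\cap A_{l,2}$, which is impossible. So $(A_1,A_2)$ is a type, and its vertex $w$ continues every $P_l$.

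To check (3) for $P_l\cup\{w\}$, it suffices by symmetry to consider $x\le_1w$ and $x\le_2b\in P_l$. Then $x\in A_1$, so disjointness of shadows gives $x\le_1a$ for some $a\in A_{l,1}$. By (3), some $x'\in P_l$ has $x'\le_1a\le_1w$ and $x'\le_2b$. This proves the claim.

A *fan* consists of a vertex $v$, its *apex*, and a piece $P_j$ for each $e$-color $j$, such that:

- $P_j\cup\{v\}$ is $j$-homogeneous and has last vertex $v$;
- the sets $P_j\setminus\{v\}$ have pairwise disjoint shadows.

The *weight* of $P_j$ is $2|P_j|-1$ if $v\in P_j$, and $2|P_j|$ otherwise. The *rank* of the fan is its $k$-tuple of weights. If $e$ has no homogeneous copy of $d$, then all pieces in fans are shorter than $d$, so there are at most $(2|d|)^k$ ranks.

Let $D_1$ be a single vertex, and let
$$D_{m+1}=(D_m+\dots+D_m)^*\qquad(m\text{ summands}).$$
We show that if $e$ on $D_m$ has no homogeneous copy of $d$, then it has fans of at least $m$ different ranks. Taking $m>(2|d|)^k$ then proves the lemma.

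For $m=1$, use empty pieces. In $D_{m+1}$, use the induction hypothesis to choose one fan in each summand, with $m$ different ranks. Passing from a summand to the whole pattern changes neither shadows nor (3). Apply the claim to all pieces of these fans that do not contain their apex, obtaining $w$.

Each chosen fan makes one *offer*. If its apex is $v$ and $j=e(v,w)$, it offers for color $j$ the piece
$$P_j\cup\{w\}\ \text{ if } v\notin P_j,\qquad\qquad P_j\ \text{ if } v\in P_j .$$
By transitivity, $P_j\cup\{w\}$ is $j$-homogeneous. In both cases, the weight of the offer with apex $w$ is one more than the weight of $P_j$ with apex $v$.

For each color take the heaviest offer, or the empty piece if there is none. Apart from $w$, the selected pieces lie in different summands, so they form a fan with apex $w$. Its rank exceeds each of the $m$ chosen ranks in some coordinate, and is therefore a new rank. ∎

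## 5. Proof of Theorem 1

Take $c$ from Lemma 3. According to the case, consider the following colorings $e$ of $[\mathbb N]^2$ and families $\mathcal C$.

- **A:** 2-colorings with 1 transitive, and $\mathcal C=\{\{0\},\{1\}\}$.
- **B:** instances of ProdWQO, and $\mathcal C=\{\{0,1\},\{0,2\}\}$.
- **C:** instances of any trRT$^2_k$, and $\mathcal C$ the family of single colors.

Pulling $e$ back along an increasing map $i\mapsto x_i$ preserves transitivity. So Lemmas 6, 7 and 8 give (R) in the respective cases.

Starting from $X_0=\emptyset$, use Lemma 4 and Theorem 5 to build good sets $X_0\le_TX_1\le_T\cdots$. Dovetail the construction so that every infinite binary tree, and every coloring $e$ as above, that is computable from some $X_n$ has a solution computable from a later one. The sets computable from some $X_n$ form a Turing ideal that satisfies WKL and solves all its colorings of the listed kind. Its members are good, so by Lemma 2, $c$ takes every color on every infinite set in the ideal. This proves Cases B and C.

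In Case A it remains to deduce CAC. Given an infinite partial order $\prec$ in the ideal, give a pair $x<y$ color 1 if $x\prec y$, and color 0 otherwise. The ideal contains an infinite homogeneous set $H$. If its color is 1, it is a chain. Otherwise recolor $H$, giving $x<y$ color 1 exactly when $y\prec x$. Color 1 is again transitive, and an infinite homogeneous subset of $H$ is a chain or an antichain. ∎
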